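\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}

\begin{document}
\title{\Large\bf Short proofs of the Lipschitz representation theorems for Borel and continuous group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give short, self-contained proofs of the two representation theorems of Gutman and Huo:
\begin{enumerate}
\item For a second countable locally compact group $G$, every Borel $G$-system embeds into the shift on $\Lip_1(G)$, the space of $1$-Lipschitz functions $G\to[0,1]$.
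\item A continuous $\R^k$-action on a compact metrizable space embeds into $\Lip_1(\R^k)$ whenever its fixed point set embeds into $[0,1]$. No freeness is assumed.
\end{enumerate}
Neither proof uses cross-sections or local sections. The first recovers a point from a local maximum of an explicit function. The second rests on the fact that a bump function is not analytic. It extends to all connected second countable locally compact groups, which answers a question of Gutman, Huo and Ouyang.

\medskip
\noindent{\it Keywords:} Bebutov--Kakutani theorem; Eberlein's theorem; Equivariant embeddings; Lipschitz functions.\\
{\it 2020 AMS Subject Classification: 37B05; 37A05; 54H05; 22D05.}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a second countable locally compact group and $d$ is any compatible right-invariant metric on it (the Euclidean one when we speak of $\R^k$). The $1$-Lipschitz functions $f:G\to[0,1]$ form a compact space $\Lip_1(G)$, on which $G$ acts by $(gf)(h)=f(hg)$. Eberlein \cite{Ebe73} discovered that $\Lip_1(\R)$ is a topological model for every free measure-preserving flow. Gutman and Huo dispensed with the measure, the freeness and the restriction on the group:

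\begin{thm}[{\cite[Theorem 1.2]{GH25}}]\label{thm:Borel}
For every Borel action of $G$ on a standard Borel space $X$ there is an injective equivariant Borel map $X\to\Lip_1(G)$.
\end{thm}

An earlier result of Jahel and Zucker \cite{JZ21} has $\Lip_1(G)^{\N}$ as its target. The proof in \cite{GH25} erects a cone over each point of a lacunary cross-section, the height of the cone identifying the point. It depends on Kechris' cross-section theorem \cite{Kec92} and on the Becker--Kechris and Lusin--Novikov theorems. The proof in Section \ref{sec:Borel} needs none of these. It works inside a compact model of the action, whose one-paragraph construction is recalled in Appendix \ref{app}.

For continuous actions there is an obstruction, since the fixed points of $\Lip_1(G)$ are the constant functions. When $G=\R^k$ it is the only one:

\begin{thm}[{\cite[Theorem 1.5]{GH25}, \cite[Theorem 1.7]{GHT25}}]\label{thm:Rk}
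A continuous action of $\R^k$ on a compact metrizable space $X$ embeds equivariantly into $\Lip_1(\R^k)$ if and only if $\Fix(X,\R^k)$ embeds topologically into $[0,1]$.
\end{thm}

With continuous functions in place of Lipschitz ones this is the Bebutov--Kakutani theorem \cite{Beb40,Kak68}, as extended by Jaworski \cite{Jaw74} and Chen \cite{Che75}. The Lipschitz statement was proved for $k=1$ by Gutman, Jin and Tsukamoto \cite{GJT19}. Gutman and Huo \cite{GH25} proved it for \emph{weakly locally free} actions, meaning that non-fixed points have discrete stabilizers, and Gutman, Huo and Tsukamoto \cite{GHT25} removed this hypothesis. Most recently Gutman, Huo and Ouyang \cite{GHO26} treated connected Lie groups in two stages. They first embed into the space of continuous functions, and then apply an injective smoothing operator built from the heat flow.

All four of these proofs construct local sections and perturb a function inside the resulting flow boxes. The proof in Section \ref{sec:Rk} has a single stage, uses no flow boxes, and does not assume the Bebutov--Kakutani theorem. The entire perturbation is
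\[
\phi\ \longmapsto\ (1-\eps)\cdot(\text{a Gaussian average of }\phi)+\eps\cdot(\text{a fixed bump function}).
\]
Along a pair of orbits the first term is analytic, so it cannot cancel the second. The argument barely uses the structure of $\R^k$, and in Section \ref{sec:connected} we adapt it to answer \cite[Problem 1.3]{GHO26}:

\begin{thm}\label{thm:connected}
Suppose that $G$ is connected. A continuous action of $G$ on a compact metrizable space $X$ embeds equivariantly into $\Lip_1(G)$ if and only if $\Fix(X,G)$ embeds topologically into $[0,1]$.
\end{thm}

\begin{rem}
Several ingredients are borrowed. Formula \eqref{eq:envelope} is the classical Pasch--Hausdorff (or McShane--Whitney) envelope, taken along orbits. Coding a point by the height of a peak is the idea of \cite{GH25}, and compactness observations like Lemma \ref{lem:return} underlie the known constructions of cross-sections, cf.\ \cite{Kec92}. The Baire category scheme is the one used in \cite{GJT19,GH25}, and working along one-parameter subgroups goes back to \cite{Jaw74,Che75}. Gaussian averaging is the standard way to produce analytic vectors, cf.\ \cite{Nel59}; in \cite{GH25} it serves to produce one Lipschitz function. Orbits have been told apart by irregular behaviour before, through large derivatives in \cite{Kak68} and through corners in \cite{GJT19}. To our knowledge, the use of the identity theorem for this purpose is new.
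\end{rem}

\section{Preliminaries}

\subsection{Notation and conventions}

The unit of $G$ is $e$. We fix $0<r\le1$ so small that
\[
K=\{g\in G: d(g,e)\le r\}
\]
is compact; for $\R^k$ we take $r=1$. A \textbf{topological dynamical system} (t.d.s.) $(X,G)$ is a continuous action of $G$ on a compact metrizable space $X$, and $\Fix(X,G)$ is the set of points fixed by all of $G$. An \textbf{equivariant embedding} of a t.d.s.\ is an injective continuous equivariant map. A \textbf{one-parameter subgroup} is a continuous homomorphism $\gamma:\R\to G$. A real function $v$ is \textbf{upper semicontinuous} (u.s.c.) if all the sets $\{v\ge c\}$ are closed. Such a function attains its maximum on every non-empty compact set.

\subsection{Orbital Lipschitz functions}

The space $\Lip_1(G)$ carries the compact-open topology. By equicontinuity this is also the topology of pointwise convergence on a countable dense subset of $G$, and $(\Lip_1(G),G)$ is a t.d.s.

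\begin{defn}
Let $(X,G)$ be a t.d.s. For $\phi:X\to[0,1]$ and $x\in X$ put $\phi^x(g)=\phi(gx)$. Following \cite{GH25}, call $\phi$ \textbf{orbital Lipschitz} if $\phi^x\in\Lip_1(G)$ for all $x$.
\end{defn}

For such $\phi$ the map $x\mapsto\phi^x$ is equivariant, because $\phi^{gx}(h)=\phi^x(hg)$. Its coordinates are the functions $x\mapsto\phi(gx)$, so it is Borel if $\phi$ is Borel and continuous if $\phi$ is continuous.

\subsection{The Lipschitz envelope}

\begin{lem}\label{lem:envelope}
Let $(X,G)$ be a t.d.s.\ and let $v:X\to[0,r]$ be u.s.c. Define the \textbf{envelope} of $v$ by
\begin{equation}\label{eq:envelope}
\hat v(x)=\sup_{g\in G}\big(v(gx)-d(g,e)\big).
\end{equation}
\begin{enumerate}
\item[(1)] The supremum is attained in $K$, and $v(x)\le\hat v(x)\le\max_{Kx}v$. In particular $\hat v=v$ on $\Fix(X,G)$.
\item[(2)] The function $\hat v$ is orbital Lipschitz and u.s.c. It is continuous if $v$ is.
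\item[(3)] If $\hat v(gx)\le\hat v(x)$ for all $g\in K$, then $\hat v(x)=v(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The expression $v(gx)-d(g,e)$ is u.s.c.\ in $(g,x)$. It equals $v(x)\ge0$ for $g=e$ and is negative for $g\notin K$.

(2) By right-invariance $\hat v(hx)=\sup_g\big(v(gx)-d(g,h)\big)$, a supremum of $1$-Lipschitz functions of $h$. The set $\{\hat v\ge c\}$ is the projection of the compact set $\{(g,x)\in K\times X: v(gx)-d(g,e)\ge c\}$, so it is closed. If $v$ is continuous, then $\hat v$ is a supremum of continuous functions and hence also lower semicontinuous.

(3) Let $g\in K$ attain the supremum. Then
\[
\hat v(x)+d(g,e)=v(gx)\le\hat v(gx)\le\hat v(x),
\]
so $g=e$.
\end{proof}

\section{The representation theorem for Borel actions}\label{sec:Borel}

\subsection{Auxiliary lemma}

\begin{lem}\label{lem:return}
Every point $x$ of a t.d.s.\ $(X,G)$ has a neighborhood $V$ with $V\cap K^3x\subset Kx$.
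\end{lem}

\begin{proof}
Otherwise there are $g_j\in K^3$ with $g_jx\to x$ and $g_jx\notin Kx$. We may assume $g_j\to g$. Then $gx=x$, so $g_jx=(g_jg^{-1})x\in Kx$ for large $j$, a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:Borel}]
By Lemma \ref{lem:model} we may assume that $(X,G)$ is a t.d.s. Let $C_1,C_2,\dots$ be the closures of the members of a countable base of $X$, and put
\[
\alpha=\sum_{j\ge1}3^{-j}1_{C_j},\qquad v_n=r\,4^{-n}\,(1+1_{C_n}+\alpha)\quad(n\ge1).
\]
The function $\alpha:X\to[0,\frac12]$ is u.s.c., and it is injective because the sets $C_j$ separate points. Hence each $v_n:X\to[0,r]$ is u.s.c.\ and injective, and its values on $C_n$ exceed its values off $C_n$. The range of $v_n$ lies in $r4^{-n}[1,\frac52]$, and these intervals are disjoint. Therefore
\begin{equation}\label{eq:inj}
v_n(x)=v_m(y)\ \Longrightarrow\ x=y.
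\end{equation}
By Lemma \ref{lem:envelope}(2), $\Phi_n(x)=(\hat v_n)^x$ defines an equivariant Borel map $\Phi_n:X\to\Lip_1(G)$. Consider the compact set of functions with a peak at $e$,
\[
P=\{f\in\Lip_1(G): f(g)\le f(e)\text{ for all }g\in K\}.
\]
Its saturation $G\cdot P$ is $\sigma$-compact, so $X_n=\Phi_n^{-1}(G\cdot P)$ is an invariant Borel set.

\medskip
\noindent\textbf{Claim.} The sets $X_n$ cover $X$.

\noindent\textbf{Proof of the Claim.} Given $x$, Lemma \ref{lem:return} provides $n$ with $x\in C_n$ and $C_n\cap K^3x\subset Kx$. Let $z$ maximize $v_n$ on the compact set $K^3x$. As $v_n(z)\ge v_n(x)$, we have $z\in C_n$. Thus $z\in Kx$ and $K^2z\subset K^3x$. For $g\in K$, Lemma \ref{lem:envelope}(1) gives
\[
\hat v_n(gz)\le\max_{K^2z}v_n\le v_n(z)\le\hat v_n(z).
\]
So $\Phi_n(z)\in P$, and $x\in X_n$. \hfill$\blacksquare$

\medskip
Define $\Phi(x)=\Phi_{n(x)}(x)$, where $n(x)$ is the least $n$ with $x\in X_n$. The function $n(x)$ is Borel and invariant, so $\Phi$ is Borel and equivariant. Suppose $\Phi(x)=\Phi(y)$, and choose $g$ such that $f=\Phi(gx)=\Phi(gy)$ lies in $P$. By Lemma \ref{lem:envelope}(3),
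\[
v_{n(x)}(gx)=f(e)=v_{n(y)}(gy).
\]
Now \eqref{eq:inj} gives $gx=gy$, so $x=y$.
\end{proof}

\begin{rem}
Kechris' theorem comes out as a by-product. The Borel set $S=\Phi^{-1}(P)$ meets every orbit. If $x,gx\in S$ with $g\in K=K^{-1}$, then $\hat v_n(x)=\hat v_n(gx)$ for $n=n(x)$, and so $gx=x$ by Lemma \ref{lem:envelope}(3) and \eqref{eq:inj}. Thus $S$ is a lacunary cross-section.
\end{rem}

\section{The embedding theorem for multidimensional flows}\label{sec:Rk}

Let $(X,\R^k)$ be a t.d.s., let $F=\Fix(X,\R^k)$, and let $\iota:F\to[0,1]$ be continuous and injective. Denote by $\cL$ the set of continuous orbital Lipschitz functions $\phi:X\to[0,1]$ such that $\phi|_F=\lambda\iota$ for some $\lambda\in[0,1]$. It is a closed convex subset of $C(X)$ in the supremum norm. For a compact set $W\subset X\times X$ put
\begin{equation}\label{eq:GW}
\cG(W)=\{\phi\in\cL:\ \phi^x\ne\phi^y\text{ for all }(x,y)\in W\}.
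\end{equation}

\subsection{Proof of the theorem}\label{subsec:Baire}

\begin{proof}[Proof of Theorem \ref{thm:Rk}, assuming Theorem \ref{thm:density} below]
The condition is necessary, as an equivariant map sends fixed points to constant functions. We prove that it is sufficient.

Each set $\cG(W)$ is open in $\cL$. Indeed, for $\phi\in\cG(W)$ the function $(x,y)\mapsto\|\phi^x-\phi^y\|_\infty$ is lower semicontinuous and positive on $W$, so it has a positive lower bound $m$ there. Every $\psi\in\cL$ with $\|\psi-\phi\|_\infty<m/2$ then lies in $\cG(W)$.

The space $\Omega=\{(p,q)\in X\times X: p\notin F,\ q\ne p\}$ is second countable. By Theorem \ref{thm:density} it is covered by countably many compact sets $W_n$ for which $\cG(W_n)$ is dense. By Baire's theorem $\bigcap_n\cG(W_n)$ is dense in $\cL$.

The envelope of a Tietze extension of $\iota$ is a function $\phi_0\in\cL$ with $\phi_0|_F=\iota$. Choose $\phi\in\bigcap_n\cG(W_n)$ close to $\phi_0$. Then $\phi|_F$ is a positive multiple of $\iota$, so $\phi^x\neq\phi^y$ for distinct $x,y\in F$. Any other pair of distinct points lies in $\Omega$ when suitably ordered. Hence $x\mapsto\phi^x$ is an equivariant embedding.
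\end{proof}

\subsection{Density theorem}

\begin{thm}\label{thm:density}
If $p\in X\setminus F$ and $q\ne p$, then $(p,q)$ has a compact neighborhood $W$ in $X\times X$ such that $\cG(W)$ is dense in $\cL$.
\end{thm}

\begin{proof}
\emph{The bump.} Choose a vector $\mathbf a\in\R^k$ that moves $p$. Then $\mathbf a/n$ moves $p$ for every $n\ge1$, and $(\mathbf a/n)q\to q\ne p$. So for large $n$ the one-parameter subgroup $\gamma(t)=t\mathbf a/n$ has the property that $p$ lies outside the compact set
\[
E=F\cup\{q,\ \gamma(1)p,\ \gamma(1)q\}.
\]
Take a continuous $v:X\to[0,1]$ that equals $1$ exactly at $p$. Since the supremum in \eqref{eq:envelope} is attained, $\hat v$ also equals $1$ exactly at $p$. Pick $c$ with $\max_E\hat v<c<1$ and put $b=\max\{\hat v-c,0\}$. Then $b(p)>0$, and $b$ vanishes on the open set $U=\{\hat v<c\}\supset E$. In particular $b\in\cL$, with $\lambda=0$.

Let $W$ be a compact neighborhood of $(p,q)$ inside the open set
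\[
\{(x,y):\ b(x)>b(y),\ \ \gamma(1)x\in U,\ \ \gamma(1)y\in U\}.
\]
For $(x,y)\in W$ the function
\begin{equation}\label{eq:bump}
t\longmapsto b(\gamma(t)x)-b(\gamma(t)y)
\end{equation}
is positive at $t=0$ and vanishes near $t=1$. By the identity theorem it is \emph{not} real analytic on $\R$.

\smallskip
\emph{The perturbation.} For $\phi\in\cL$ and $\eps>0$ define
\begin{equation}\label{eq:Gauss}
A_\eps\phi(x)=\frac1{\sqrt\pi}\int_\R e^{-u^2}\phi(\gamma(\eps u)x)\,du.
\end{equation}
Since $\R^k$ is commutative, the translates of $\phi$ lie in $\cL$, and so does their average $A_\eps\phi$. Since $\|\phi\circ\gamma(t)-\phi\|_\infty\to0$ as $t\to0$, dominated convergence gives $\|A_\eps\phi-\phi\|_\infty\to0$ as $\eps\to0$. For every $x$ the function
\[
t\longmapsto A_\eps\phi(\gamma(t)x)=\frac1{\eps\sqrt\pi}\int_\R e^{-(s-t)^2/\eps^2}\phi(\gamma(s)x)\,ds
\]
\emph{is} real analytic, because the integral converges locally uniformly for $t\in\mathbb C$.

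For $0<\eps<1$ put
\[
\psi_\eps=(1-\eps)A_\eps\phi+\eps b\ \in\cL.
\]
If $\psi_\eps^x=\psi_\eps^y$ for some $(x,y)\in W$, then \eqref{eq:bump} coincides with the analytic function $\frac{1-\eps}{\eps}\big(A_\eps\phi(\gamma(t)y)-A_\eps\phi(\gamma(t)x)\big)$, which is impossible. Thus $\psi_\eps\in\cG(W)$, and $\psi_\eps\to\phi$ as $\eps\to0$.
\end{proof}

This completes the proofs of Theorems \ref{thm:Borel} and \ref{thm:Rk}; they do not depend on the next section.

\section{A generalization to connected locally compact groups}\label{sec:connected}

Section \ref{sec:Rk} used two properties of $\R^k$: every non-fixed point is moved by a one-parameter subgroup, and translation preserves Lipschitz constants. Now let $G$ be connected. The first property persists, and the second can be replaced by an exponential bound, which the Gaussian absorbs. Both facts come from the structure theory of locally compact groups.

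\begin{thm}\label{thm:structure}
Let $G$ be a connected locally compact group.
\begin{enumerate}
\item[(a)] \textup{(Gleason--Yamabe \cite{Yam53})} Every neighborhood of $e$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group.
\item[(b)] \textup{(See \cite[Chapter 4]{HM07})} The one-parameter subgroups generate a dense subgroup of $G$.
\end{enumerate}
\end{thm}

\subsection{Auxiliary lemma}

\begin{defn}
A function $\ell:G\to[0,\infty)$ is \textbf{admissible} if $\ell(g)\le d(g,e)$ for all $g$, and for each one-parameter subgroup $\gamma$ there is $C\ge0$ with
\begin{equation}\label{eq:adm}
\ell\big(\gamma(t)g\gamma(-t)\big)\le e^{C|t|}\,\ell(g)\qquad(t\in\R,\ g\in G).
\end{equation}
\end{defn}

For $N$ as in Theorem \ref{thm:structure}(a), fix a right-invariant Riemannian metric on $G/N$ and let $\rho(g,h)$ be the distance between $gN$ and $hN$. This is a continuous right-invariant pseudometric on $G$. Its closed balls are compact, since $G/N$ is complete and $N$ is compact. The comparison of $\rho$ with $d$ below follows the argument given for Lie groups in \cite[Section 2]{GHO26}.

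\begin{lem}\label{lem:adm}
There is $0<\kappa\le1$ such that $\ell_N(g)=\kappa\min\{1,\rho(g,e)\}$ is admissible.
\end{lem}

\begin{proof}
Given $\gamma$, write $\gamma(t)N=\exp(t\xi)$. Conjugation by $\exp(t\xi)$ is an automorphism of $G/N$, so by right-invariance its differential has the same norm at every point. This norm is $\|e^{t\ad\xi}\|$, which gives \eqref{eq:adm} with $C=\|\ad\xi\|$.

Suppose that no $\kappa$ gives $\ell_N\le d(\cdot,e)$. Then there are $g_j$ with
\[
d(g_j,e)<\tfrac1j\min\{1,\rho(g_j,e)\}.
\]
Thus $g_j\to e$ and $g_j\notin N$. For large $j$ we can write $g_jN=\exp\xi_j$ with $0\ne\xi_j\to0$, and then $\rho(g_j,e)\le\|\xi_j\|$. Fix $a>0$ such that $\exp$ is injective on the closed ball of radius $a$, and put $n_j=\lfloor a/\|\xi_j\|\rfloor$. By right-invariance,
\[
d(g_j^{n_j},e)\le n_j\,d(g_j,e)\le a/j.
\]
So $\exp(n_j\xi_j)$ tends to the identity while $\|n_j\xi_j\|\to a$. This contradicts the choice of $a$.
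\end{proof}

The proofs of parts (1) and (2) of Lemma \ref{lem:envelope} apply unchanged with $\kappa\rho$ and $\kappa$ in place of $d$ and $r$. For continuous $v:X\to[0,\kappa]$, call the resulting function $\hat v:X\to[0,\kappa]$ the \textbf{$N$-envelope} of $v$. It is continuous, agrees with $v$ at the fixed points, and satisfies $|\hat v(gx)-\hat v(x)|\le\ell_N(g)$.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Necessity is clear as before. Let $\iota$ embed $F=\Fix(X,G)$ into $[0,1]$. Let $\cL_0$ consist of the continuous $\phi:X\to[0,1]$ such that $\phi|_F=\lambda\iota$ for some $\lambda\in[0,1]$ and
\begin{equation}\label{eq:ell}
|\phi(gx)-\phi(x)|\le\ell(g)\qquad(g\in G,\ x\in X)
\end{equation}
for some admissible $\ell$. The maximum of two admissible functions is admissible, so $\cL_0$ is convex. Let $\cL$ now denote its closure in $C(X)$, and define $\cG(W)$ by \eqref{eq:GW}.

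The members of $\cL$ are orbital Lipschitz and restrict on $F$ to multiples of $\iota$. For any $N$ as above, the $N$-envelope of a Tietze extension of $\kappa\iota$ is a member $\phi_0$ for which this multiple is positive. The argument of Subsection \ref{subsec:Baire} therefore applies, once Theorem \ref{thm:density} is verified for this $\cL$. So let $p\notin F$ and $q\ne p$.

\smallskip
\emph{The bump.} The stabilizer of $p$ is a proper closed subgroup, so by Theorem \ref{thm:structure}(b) there is a one-parameter subgroup with $\gamma(1)p\ne p$. Replacing $\gamma(t)$ by $\gamma(t/n)$ for large $n$, we again have $p\notin E=F\cup\{q,\gamma(1)p,\gamma(1)q\}$. By Theorem \ref{thm:structure}(a) we may choose $N$ with $Np\cap E=\emptyset$. Take a continuous $v:X\to[0,\kappa]$ that equals $\kappa$ exactly at $p$. Its $N$-envelope equals $\kappa$ exactly on $Np$, so we can pick $c$ with $\max_E\hat v<c<\kappa$. Define $b$, $U$ and $W$ as in the proof of Theorem \ref{thm:density}. Then $b\in\cL_0$, and \eqref{eq:bump} is not analytic for any $(x,y)\in W$.

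\smallskip
\emph{The perturbation.} Let $\phi\in\cL_0$ satisfy \eqref{eq:ell}, and define $A_\eps\phi$ by \eqref{eq:Gauss}. Writing $\gamma(t)gx=\big(\gamma(t)g\gamma(-t)\big)\gamma(t)x$ and using \eqref{eq:adm}, we get
\[
|A_\eps\phi(gx)-A_\eps\phi(x)|\le L_\eps\,\ell(g),\qquad L_\eps=\frac1{\sqrt\pi}\int_\R e^{-u^2+C\eps|u|}\,du.
\]
Here $L_\eps\ge1$, and $L_\eps\to1$ as $\eps\to0$. Hence
\[
\psi_\eps=(1-\eps)L_\eps^{-1}A_\eps\phi+\eps b
\]
lies in $\cL_0$ and tends to $\phi$. Its first term is analytic along the orbits of $\gamma$, so $\psi_\eps\in\cG(W)$ as before. Since $\cL_0$ is dense in $\cL$, so is $\cG(W)$.
\end{proof}

\appendix
\section{Existence of compact models}\label{app}

The following fact is due to Varadarajan \cite{Var63}. We include its standard proof.

\begin{lem}\label{lem:model}
For every Borel action of $G$ on a standard Borel space $X$ there is an injective equivariant Borel map from $X$ into a t.d.s.
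\end{lem}

\begin{proof}
Fix a right Haar measure on $G$, and let $B$ be the closed unit ball of $L^\infty(G)$ with the weak$^*$ topology. It is compact, and it is metrizable because $L^1(G)$ is separable. Right translation is norm continuous on $L^1(G)$, so the action $(gf)(h)=f(hg)$ on $B$ is jointly continuous. Thus $(B^\N,G)$ is a t.d.s. Choose Borel sets $D_1,D_2,\ldots\subset X$ that separate points, and define an equivariant map $\Psi:X\to B^\N$ by $\Psi(x)_j(h)=1_{D_j}(hx)$. By Fubini's theorem $x\mapsto\int\theta(h)1_{D_j}(hx)\,dh$ is Borel for each $\theta\in L^1(G)$, so $\Psi$ is Borel. If $\Psi(x)=\Psi(y)$, then for almost every $h$ no $D_j$ separates $hx$ from $hy$. Any such $h$ gives $x=y$.
\end{proof}

\end{document}
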